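# Real Rel flows on strata of translation surfaces are not standard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Kakutani equivalence for real Rel flows. These zero entropy flows act on strata of translation surfaces by moving the singularities horizontally while keeping the absolute periods fixed. We show that in every genus $g\ge2$, on every stratum and in every nonzero Rel direction, the flow is not standard (loosely Kronecker) for the Masur–Veech measure. Moreover, its Ratner invariant is finite and at least $4(g-1)\lambda_2$, where $\lambda_2$ is the second Kontsevich–Zorich exponent.

## 1. Introduction

An ergodic flow is *standard* (zero entropy loosely Bernoulli, or loosely Kronecker) if it is isomorphic to a time change of an irrational linear flow on the torus. The notion and the first non-standard examples are due to Feldman [Fe] and Katok [K]; see also [ORW]. Ratner proved that horocycle flows are standard [R1] and that their Cartesian squares are not [R2]. In [R3] she introduced a Kakutani invariant $e$ which vanishes on standard flows. Kanigowski, Vinhage and Wei [KVW] determined which unipotent flows on semisimple quotients are standard, and Lindenstrauss and Wei [LW] proved time change rigidity for non-standard ones. Outside homogeneous dynamics, Kanigowski and Wei [KW] showed that typical products of two Kochergin flows with different exponents are not standard.

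In this paper we decide the question of standardness for real Rel flows. Their orbits lie in the leaves of the absolute period foliation, whose dynamics was studied by McMullen [M] and by Calsamiglia, Deroin and Francaviglia [CDF]. Winsor [W] showed that real Rel flows have dense orbits. Chaika and Weiss [CW] proved that they have zero entropy. They also proved mixing of all orders, conditionally on a measure classification announced by Brown, Eskin, Filip and Rodriguez Hertz. The horocycle flow and its square both have all these properties, so standardness is left open. To our knowledge it had not been decided on any stratum.

Let $\mathcal H$ be a connected component of a stratum of area one translation surfaces of genus $g\ge2$, with $n\ge2$ labelled zeros and no marked points. Let $\mu$ be its Masur–Veech probability measure and let $\lambda_2>0$ be its second Kontsevich–Zorich exponent. Let $(Z_t)$ be the real Rel flow in any nonzero direction (see Section 2.2).

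**Theorem 1.1.** *For almost every ergodic component $\nu$ of $\mu$, we have $e((Z_t),\nu)>0$. In particular, $((Z_t),\nu)$ is not standard.*

**Theorem 1.2.** *We have*
$$4(g-1)\lambda_2\le e((Z_t),\mu)\le 8g+4n-6 .$$

Both theorems are unconditional, since their proofs do not use ergodicity of $(Z_t)$. Theorem 1.1 implies that a real Rel flow is not a time change of a horocycle flow on a finite area hyperbolic surface, or of a translation flow.

On $\mathcal H(1,1)$ we have $\lambda_2=1/2$ by [B], so $e\ge2$. In general, the formula of [EKZ] gives $1+(g-1)\lambda_2\ge\lambda_1+\dots+\lambda_g\ge(g-1)/6$. Since $n\le 2g-2$, we get the following.

**Corollary 1.3.** *We have $\frac23(g-1)-4\le e((Z_t),\mu)\le16g$. Hence, granting the ergodicity theorem of [CW], real Rel flows represent infinitely many Kakutani classes.*

We follow Ratner's method [R2] in the form given in [KW]: a matching is divided according to scale, and the proportions of the scales are shown to be summable. In those papers the divergence of nearby orbits comes from explicit formulas. Here we measure it with the Hodge norm. As in [CDF], we view the absolute periods through the homogeneous space $\mathrm{Sp}(2g,\mathbb Z)\backslash\mathrm{Sp}(2g,\mathbb R)$. The main new ingredient is Proposition 6.1, which says that no cohomology class stays in the slow Oseledets hyperplane along a Rel orbit. We prove it using boundary values of the period map on Teichmüller discs and the Torelli theorem. A related passage from Oseledets spaces to the Hodge filtration by analytic continuation appears in [Fi].

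**Plan of the paper.** Section 2 contains the definitions and states the estimates on Hodge norms (Lemmas 2.2 and 2.3). In Section 3 we derive Theorem 1.1 and the lower bound of Theorem 1.2 from Proposition 3.1, which relates matchings to periods. Section 4 reduces that proposition to a bound at one scale, Proposition 4.1, proved in Section 5. In Section 6 we prove parts (a)–(c) of Lemma 2.2 using Proposition 6.1, whose proof occupies Section 7. The Appendix contains the volume estimates and the upper bound of Theorem 1.2.

## 2. Basic definitions

### 2.1. Standardness

We write $|A|$ for the Lebesgue measure of $A\subset\mathbb R$. Let $(T_t)$ preserve a probability measure $\nu$, and let $\mathcal P$ be a finite measurable partition. Following [R3], an *$(\epsilon,\mathcal P)$-matching* of length $R$ from $x$ to $y$ is an increasing absolutely continuous map $h:A\to[0,R]$, $A\subset[0,R]$, such that

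- $|A|,|h(A)|>(1-\epsilon)R$ and $|h'-1|<\epsilon$;
- $T_\sigma x$ and $T_{h(\sigma)}y$ lie in the same atom of $\mathcal P$ for all $\sigma\in A$.

Let $B_R(x,\epsilon,\mathcal P)$ be the set of $y$ for which such a matching exists. Let $K_R(\epsilon,\mathcal P)$ be the least number of these balls whose union has measure greater than $1-\epsilon$. Set
$$e((T_t),\nu)=\sup_{\mathcal P}\ \lim_{\epsilon\to0}\ \liminf_{R\to\infty}\frac{\log K_R(\epsilon,\mathcal P)}{\log R}.$$
For ergodic flows, $e$ is invariant under Kakutani equivalence and vanishes if the flow is standard ([R3]; see also [KVW, Section 2]).

### 2.2. Flows under consideration

We refer to [CW, Section 2] for background. A point of $\mathcal H$ is a Riemann surface $S$ with a holomorphic form $\omega$. Let $\Sigma$ be the set of zeros of $\omega$. Fix a nonzero
$$Z\in\ker\big(H^1(S,\Sigma;\mathbb R)\to H^1(S;\mathbb R)\big).$$
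For $z\in\mathbb C$, let $Z_zq$ be the endpoint of the straight path which adds $zZ$ to the period coordinates of $q$. It is defined for $z$ in an open star-shaped set $\Omega_q\subset\mathbb C$. For $A\in\mathrm{SL}(2,\mathbb R)$ we have
$$\Omega_{Aq}=A\Omega_q,\qquad AZ_zq=Z_{Az}Aq.\tag{2.1}$$
If $q$ has no horizontal saddle connection, then $\mathbb R\subset\Omega_q$. On this conull set, $(Z_t)_{t\in\mathbb R}$ is a flow preserving $\mu$, the *real Rel flow*.

Put
$$a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad u_s^-=\begin{pmatrix}1&0\\s&1\end{pmatrix}.$$
Then $a_tZ_\sigma=Z_{e^t\sigma}a_t$ and $u_sZ_\sigma=Z_\sigma u_s$ for real $\sigma$. The flow $(a_t)$ is mixing for $\mu$. We discard the invariant null set of surfaces on which some nonzero integral homology class has period zero. This removes the orbifold points.

A *marking* is a symplectic identification $H^1(S;\mathbb Z)\cong\mathbb Z^{2g}$. Markings are carried along paths by parallel transport. The group $\Gamma=\mathrm{Sp}(2g,\mathbb Z)$ acts on marked surfaces by changing the marking, and this action commutes with all the flows. We use the same letter for a surface and a marking of it.

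### 2.3. The Hodge norm

Two norms are *$C$-equivalent* if their ratio lies in $[C^{-1},C]$. A marked surface $q$ defines the Hodge norm $\|\cdot\|_q$ on $\mathbb R^{2g}$. This norm is self-dual for the symplectic form $\langle\cdot,\cdot\rangle$. The classes $x_q=[\operatorname{Re}\omega]$ and $y_q=[\operatorname{Im}\omega]$ are orthonormal, and $\langle x_q,y_q\rangle=1$.

Let $\Pi_q$ be their span, $V_q$ its symplectic complement, and $\pi_q$ the projection onto $\Pi_q$ along $V_q$. This splitting is Hodge orthogonal and constant along $\mathrm{SL}(2,\mathbb R)$-orbits. Rel does not change $x_q$ or $y_q$.

A measurable subbundle $F$ is *invariant* under a map $T$ if $F(Tq)=F(q)$ almost everywhere. We use the following results.

**(H1)** The norms $\|\cdot\|_q$ and $\|\cdot\|_{Aq}$ are $\|A\|$-equivalent for $A\in\mathrm{SL}(2,\mathbb R)$ [Fo].

**(H2)** The Lyapunov exponents of $(a_t)$ on $V$ are $\pm\lambda_2,\dots,\pm\lambda_g$, where $1>\lambda_2>\dots>\lambda_g>0$ [Fo], [AV].

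**(H3)** The algebraic hull of the $\mathrm{SL}(2,\mathbb R)$-action on $V$ is $\mathrm{Sp}(2g-2,\mathbb R)$ [EFW, Theorem 1.2]. Hence, for $1\le k\le g-1$, the primitive exterior power $\Lambda_0^kV$ has no proper nonzero measurable $\mathrm{SL}(2,\mathbb R)$-invariant subbundle.

**(H4)** A measurable line field in $\Lambda^k_0V$ that is invariant under all $a_t$ and $u_s^-$ lies in the Oseledets space of the smallest exponent. This is [BEW, Theorem 1.3], the main theorem there, conjugated by a rotation and applied to the lift of $\mu$ to the line field. Its irreducibility hypothesis is (H3).

From now on $\lambda=\lambda_2$.

### 2.4. Notation

For $r\ge0$ define a norm on $\mathbb R^{2g}$ by
$$|w|_{q,r}^2=\|\pi_qw\|_q^2+\|w-\pi_qw\|_{a_{-r}q}^2 .$$
It has an orthonormal symplectic basis beginning with $x_q,y_q$. By (H1),
$$|\cdot|_{q,r}\ \text{ and }\ |\cdot|_{q,r'}\ \text{ are $e^{|r-r'|}$-equivalent.}\tag{2.2}$$

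**Definition 2.1.** A pair $(q,q')$ of marked surfaces is *$(r,\theta)$-linked* if $|\cdot|_{q,r}$ and $|\cdot|_{q',r}$ are $e^{\theta r}$-equivalent and
$$|(\pi_q-\pi_{q'})w|_{q,r}\le e^{(\theta-\lambda)r}|w|_{q',r}\qquad\text{for all }w.$$

Changing a marking by $-I$ affects neither the norms nor the projections.

### 2.5. Hodge norm estimates

**Lemma 2.2.** *There is $b>0$ with the following property. For every $\eta\in(0,1)$ there are $\kappa>0$ and measurable sets $X(r_0)\subset\mathcal H$, increasing in $r_0$ and with conull union, such that for $q\in X(r_0)$ and $r\ge r_0$:*

**(a)** *if $|\sigma|\le e^r$, then $|\cdot|_{q,r}$ and $|\cdot|_{Z_\sigma q,r}$ are $e^{\eta r}$-equivalent;*

**(b)** *$\|v\|_q\le e^{(\lambda+\eta)r}|v|_{q,r}$ for all $v\in V_q$;*

**(c)** *for every $v\in V_q$,*
$$\Big|\big\{\sigma\in[-e^r,e^r]:\ Z_\sigma q\in X(r_0),\ \ \|v\|_{Z_\sigma q}<e^{(\lambda-\eta)r}|v|_{Z_\sigma q,r}\big\}\Big|\le e^{(1-\kappa)r};$$

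**(d)** *if $\delta\in\Gamma$, and the operator norms of $\delta$ and $\delta\pi_q-\pi_q\delta$ with respect to $|\cdot|_{q,r}$ are at most $e^{br}$ and $e^{-\lambda r/2}$ respectively, then $\delta=\pm I$.*

Put $\theta_0=\min(b/2,\lambda/10)$.

**Lemma 2.3.** *There is $C_0=C_0(g)$ with the following property. Let $K\subset\mathcal H$ be compact and $0<\theta\le\theta_0$. For all large $r$ and every marked $q$,*
$$\mu\{q':\ a_{-r}q'\in K,\ (q,q')\text{ is $(r,\theta)$-linked for some marking of }q'\}\le C_Ke^{(C_0\theta-4(g-1)\lambda)r}.$$

These lemmas are proved in Sections 6–8. We record two consequences of the first one.

**Lemma 2.4.** *Let $r_0$ be large, $r\ge r_0$ and $q\in X(r_0)$.*

1. *Suppose $q'\in X(r_0)$ and $(q,q')$ is $(r,\theta)$-linked. If $r\le r'\le(1+\eta)r$ and $|\sigma|,|\sigma'|\le e^{r'}$, then $(Z_\sigma q,Z_{\sigma'}q')$ is $(r',\theta+5\eta)$-linked.*
2. *If $\delta\in\Gamma$ and both $(q,q')$ and $(q,\delta q')$ are $(r,\theta_0)$-linked, then $\delta=\pm I$.*

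*Proof.* (1) The projections do not change. By (2.2) and (a), each of the two norms changes by a factor of at most $e^{2\eta r'}$. Also $\lambda(r'-r)\le\eta r'$. This gives both conditions of Definition 2.1.

(2) We have $|\delta w|_{\delta q',r}=|w|_{q',r}$ and $\pi_{\delta q'}=\delta\pi_{q'}\delta^{-1}$. So $\delta$ has norm at most $e^{2\theta_0r}\le e^{br}$. The operator
$$\delta\pi_q-\pi_q\delta=\delta(\pi_q-\pi_{q'})+(\pi_{\delta q'}-\pi_q)\delta$$
has norm at most $2e^{(4\theta_0-\lambda)r}\le e^{-\lambda r/2}$. Now apply (d). $\square$

### 2.6. Choice of the partition

Fix $0<\eta\le\theta_0/10$. Let $\nu$ be a $(Z_t)$-invariant probability measure giving full measure to $\bigcup X(r_0)$. Both $\mu$ and almost all its ergodic components qualify.

Put $r_j=(1+\eta)^jr_0$. Choose $r_0$ so large that Lemma 2.4 applies, $e^{\eta r_0}\ge4$, $\nu(X(r_0))>0.995$, and
$$\sum_{j\ge1}9e^{-\kappa r_j}<\frac12.\tag{2.3}$$

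Choose markings measurably. On a set $X_*\subset X(r_0)$ with $\nu(X_*)>0.99$, the triple $(\|\cdot\|_q,|\cdot|_{q,r_0},\pi_q)$ ranges in a compact set. Cutting that compact set into finitely many small pieces gives a partition of $X_*$ with the following property.

**(P)** If marked surfaces $p,p'$ lie in one atom, then there is $\gamma\in\Gamma$ such that $\|\cdot\|_p$ and $\|\cdot\|_{\gamma p'}$ are $2$-equivalent and $(p,\gamma p')$ is $(r_0,5\eta)$-linked.

Let $\mathcal P$ consist of these atoms and the complement of $X_*$.

**Definition 2.5.** A *good matching* of length $R$ from $q$ to $q'$ is an increasing map $h:M\to[0,R]$, with $M\subset[0,R]$ measurable, such that

- $|M|\ge R/2$, and $|h^{-1}(Y)|\le2|Y|$ for every Borel set $Y$;
- for $\sigma\in M$, the points $Z_\sigma q$ and $Z_{h(\sigma)}q'$ lie in one atom contained in $X_*$.

## 3. Proof of Theorems 1.1 and 1.2

Both lower bounds rest on the following proposition.

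**Proposition 3.1.** *Let $R\ge e^{r_0}$. If there is a good matching of length $R$ from $q$ to $q'$, then $(q,\gamma q')$ is $(\log R,10\eta)$-linked for some $\gamma\in\Gamma$.*

We postpone its proof and deduce the theorems. Let
$$D_R=\big\{q\in X_*:\ |\{\sigma\in[0,R]:Z_\sigma q\notin X_*\}|\le R/10\big\}.$$
By Markov's inequality, $\nu(D_R)>0.8$.

Let $B=B_R(x,1/100,\mathcal P)$ and $r=\log R$. Take $q,q'\in B\cap D_R$, with matchings $h_1,h_2$ from $x$ to $q,q'$. The map $h_2\circ h_1^{-1}$ is defined on a set of measure at least $0.97R$. Its restriction to the times with $Z_\sigma q\in X_*$ is a good matching. Therefore
$$q,q'\in B\cap D_R\ \Longrightarrow\ (q,\gamma q')\text{ is $(r,10\eta)$-linked for some }\gamma\in\Gamma.\tag{3.1}$$

*Proof of Theorem 1.2.* Take $\nu=\mu$ and a compact set $K$ with $\mu(K)>0.9$. The set $D_R\cap a_rK$ has measure greater than $0.7$. By (3.1) and Lemma 2.3, its intersection with any ball $B$ has measure at most $C_KR^{10C_0\eta-4(g-1)\lambda}$. So for $\epsilon\le1/100$ and large $R$,
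$$K_R(\epsilon,\mathcal P)\ge(2C_K)^{-1}R^{4(g-1)\lambda-10C_0\eta}.$$
Since $\eta$ can be arbitrarily small, the lower bound follows. The upper bound is proved in Section 8.4. $\square$

*Proof of Theorem 1.1.* Put $\beta=\theta_0/4$ and take $\eta=\lambda\beta/20$. Let $r'=(1+\beta)r$ and $T=e^{r'}$.

Fix $q\in B\cap D_R$. The unit balls of $|\cdot|_{q,r}$ and $|\cdot|_{q,r'}$ in $V_q$ have the same volume. So there is a nonzero $v\in V_q$ with $|v|_{q,r}\le|v|_{q,r'}$.

Suppose $|\tau|\le T$ and $q'=Z_\tau q\in B\cap D_R$. Give $q'$ the transported marking, so that $\pi_{q'}=\pi_q$. By (2.2) and Lemma 2.2(a) at scale $r'$, the norms $|\cdot|_{q,r}$ and $|\cdot|_{q',r}$ are $e^{(2\beta+2\eta)r}$-equivalent. Hence $(q,q')$ is $(r,\theta_0)$-linked.

By Lemma 2.4(2), the element $\gamma$ in (3.1) is $\pm I$. So these two norms are in fact $e^{10\eta r}$-equivalent. Using (b) and then (a), we get
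$$\|v\|_{q'}\le e^{(\lambda+\eta)r}|v|_{q',r}\le e^{(\lambda+11\eta)r}|v|_{q,r'}\le e^{(\lambda+11\eta)r+\eta r'}|v|_{q',r'}<e^{(\lambda-\eta)r'}|v|_{q',r'}.$$
The last inequality holds because $11\eta r+2\eta r'\le15\eta r<\lambda\beta r$. By (c), the set of such $\tau$ has measure at most $T^{1-\kappa}$.

It follows that every orbit segment of length $T$ spends time at most $T^{1-\kappa}$ in $B\cap D_R$. By invariance, $\nu(B\cap D_R)\le T^{-\kappa}$. Hence $K_R(\epsilon,\mathcal P)\ge R^\kappa/2$ for $\epsilon\le1/100$, and $e((Z_t),\nu)\ge\kappa$. $\square$

## 4. Proof of Proposition 3.1

Fix markings of $q,q'$ and a good matching $h:M\to[0,R]$. For $\sigma\in M$, let $\gamma_\sigma$ be the first element, in a fixed enumeration of $\Gamma$, given by (P) for the pair $(Z_\sigma q,Z_{h(\sigma)}q')$. We say that $\sigma$ is *linked at level $j$* if
$$(Z_\sigma q,\ \gamma_\sigma Z_{h(\sigma)}q')\ \text{ is $(r_j,5\eta)$-linked.}$$
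Every $\sigma\in M$ is linked at level $0$. Define
$$A_j=\{\sigma\in M:\ \sigma\text{ is linked at level $j$ but not at level $j+1$}\}.$$

**Proposition 4.1.** *If $r_{j+1}\le\log R$, then $|A_j|\le9Re^{-\kappa r_{j+1}}$.*

*Proof of Proposition 3.1.* Let $J$ be the largest index with $r_J\le\log R$. By Proposition 4.1 and (2.3), the sets $A_0,\dots,A_{J-1}$ have total measure less than $R/2$. So some $\sigma\in M$ lies in none of them, and this $\sigma$ is linked at level $J$.

We have $r_J\le\log R\le(1+\eta)r_J$ and $0\le\sigma,h(\sigma)\le R$. By Lemma 2.4(1), the pair $(q,\gamma_\sigma q')$ is $(\log R,10\eta)$-linked. $\square$

## 5. Proof of Proposition 4.1

The next lemma turns frequent agreement of Hodge norms into a link.

**Lemma 5.1.** *Let $p,p'\in X_*$ be marked and $r\ge r_0$. Let $M\subset[-e^r,e^r]$ have measure greater than $3e^{(1-\kappa)r}$, and let $h:M\to[-e^r,e^r]$ satisfy $|h^{-1}(Y)|\le2|Y|$ for all Borel $Y$. Suppose that for every $\sigma\in M$ the surfaces $Z_\sigma p$ and $Z_{h(\sigma)}p'$ lie in $X_*$ and have $2$-equivalent Hodge norms. Then $(p,p')$ is $(r,5\eta)$-linked.*

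**Sketch of the proof of Proposition 4.1.** We cut the matching into windows of length $e^{r_{j+1}}$. In one window, all times in $A_j$ use the same element of $\Gamma$ up to sign. If there were many such times, Lemma 5.1 would link them at the next level.

*Proof of Proposition 4.1.* Let $r=r_{j+1}$. Divide $A_j$ according to the integer part of $(\sigma+h(\sigma))e^{-r}$. This gives at most $3Re^{-r}$ pieces. Since $h$ is increasing, both $\sigma$ and $h(\sigma)$ vary by less than $e^r$ on each piece.

Fix a nonempty piece $Y$ and $\sigma_0\in Y$. Put $p=Z_{\sigma_0}q$ and $p'=Z_{h(\sigma_0)}q'$. By Lemma 2.4(1), the pair $(p,\gamma_\sigma p')$ is $(r,10\eta)$-linked for every $\sigma\in Y$. By Lemma 2.4(2), $\gamma_\sigma=\pm\gamma_{\sigma_0}$. Thus $Z_\sigma q$ and $\gamma_{\sigma_0}Z_{h(\sigma)}q'$ have $2$-equivalent Hodge norms for all $\sigma\in Y$.

If $|Y|>3e^{(1-\kappa)r}$, then Lemma 5.1 shows that $(p,\gamma_{\sigma_0}p')$ is $(r,5\eta)$-linked. This contradicts $\sigma_0\in A_j$. Summing over the pieces finishes the proof. $\square$

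*Proof of Lemma 5.1.* Write $|\cdot|,\pi,\Pi,V$ for $|\cdot|_{p,r},\pi_p,\Pi_p,V_p$, and use primes for $p'$. Define
$$\mathcal N(w)^2=|\pi w|^2+e^{2\lambda r}|w-\pi w|^2,$$
and define $\mathcal N'$ in the same way.

Fix $w\in\mathbb R^{2g}$. By the assumption on $|M|$, we can choose $\sigma\in M$ outside the exceptional set of Lemma 2.2(c) for $(p,w-\pi w)$, with $h(\sigma)$ outside the exceptional set for $(p',w-\pi'w)$. By (a), (b) and (c), $\|w\|_{Z_\sigma p}$ is within a factor $e^{2\eta r}$ of $\mathcal N(w)$. The same holds for $\|w\|_{Z_{h(\sigma)}p'}$ and $\mathcal N'(w)$. Since $w$ was arbitrary, $\mathcal N$ and $\mathcal N'$ are $T$-equivalent, where $T=2e^{4\eta r}$.

For $w\in\Pi'$ we have $\mathcal N'(w)=|w|'$. Hence
$$|\pi w|\le T|w|',\qquad|w-\pi w|\le Te^{-\lambda r}|w|'\qquad(w\in\Pi').\tag{5.1}$$
By symmetry, $|u-\pi'u|'\le Te^{-\lambda r}|u|$ for $u\in\Pi$.

For $w\in V'$ we have $\mathcal N'(w)=e^{\lambda r}|w|'$ and
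$$|\pi w|=\sup_{u\in\Pi,\ |u|=1}|\langle w,u\rangle|=\sup_{u\in\Pi,\ |u|=1}|\langle w,u-\pi'u\rangle|.$$
Hence
$$|w-\pi w|\le T|w|',\qquad|\pi w|\le Te^{-\lambda r}|w|'\qquad(w\in V').\tag{5.2}$$

Now let $w=w_1+w_2$ with $w_1\in\Pi'$ and $w_2\in V'$. Then $(\pi-\pi')w=\pi w_2-(w_1-\pi w_1)$, and the two terms are orthogonal for $|\cdot|$. So (5.1) and (5.2) give
$$|(\pi-\pi')w|\le Te^{-\lambda r}|w|',\qquad |w|\le2T|w|'.$$
By symmetry, $|w|'\le2T|w|$. Since $2T\le e^{5\eta r}$, the pair is $(r,5\eta)$-linked. $\square$

## 6. Proof of Lemma 2.2

We define $X(r_0)$ by requiring (a), (b), (d) and condition (6.2) below for all $r\ge r_0$, and we take it to be empty for small $r_0$. We must show that almost every $q$ satisfies these conditions for all large $r$, and that (6.2) implies (c). Part (d) is treated in Section 8.3.

### 6.1. Proof of (a) and (b)

Part (b) holds for almost every $q$ and all large $r$ by the Oseledets theorem and (H2).

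For (a), let $\Delta(p)<\infty$ be the least $C$ such that $\|\cdot\|_p$ and $\|\cdot\|_{Z_\sigma p}$ are $C$-equivalent for all $|\sigma|\le1$. Fix $C$ with $\mu(\Delta\le C)>0$. By the ergodic theorem, for almost every $q$ and all large $r$ there is $r'\in[r,(1+\eta/3)r]$ with $\Delta(a_{-r'}q)\le C$.

If $|\sigma|\le e^r$, then $a_{-r'}Z_\sigma q=Z_{\sigma e^{-r'}}a_{-r'}q$. So $|\cdot|_{q,r'}$ and $|\cdot|_{Z_\sigma q,r'}$ are $C$-equivalent. By (2.2), the norms at scale $r$ are $Ce^{2\eta r/3}$-equivalent. This gives (a) for large $r$.

### 6.2. Proof of (c)

Define
$$E'(q)=\Big\{v\in V_q:\ \limsup_{t\to\infty}\tfrac1t\log\|v\|_{a_tq}<\lambda\Big\}.$$
For Oseledets regular $q$, this is a hyperplane in $V_q$.

**Proposition 6.1.** *For almost every $q$ and every nonzero $v\in V_q$, the set $\{\sigma\in\mathbb R:v\in E'(Z_\sigma q)\}$ has measure zero.*

We prove this in Section 7. Put $\psi_m(p,v)=\log(\|v\|_{a_mp}/\|v\|_p)$, so that $|\psi_m|\le m$. Let $\zeta=\eta/20$. We claim that for almost every $p$,
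$$\sup_{v\in V_p\setminus\{0\}}\big|\{\sigma\in[-1,1]:\ \psi_m(Z_\sigma p,v)<(\lambda-\zeta)m\}\big|\longrightarrow0\qquad(m\to\infty).\tag{6.1}$$

Indeed, take $p$ satisfying Proposition 6.1 such that $Z_\sigma p$ is regular for almost every $\sigma$. Let $m_i\to\infty$, and let unit vectors $v_i$ converge to $v$. If $Z_\sigma p$ is regular and $v\notin E'(Z_\sigma p)$, then $\psi_{m_i}(Z_\sigma p,v_i)/m_i\to\lambda$. This happens for almost every $\sigma$. Dominated convergence and compactness of the unit sphere give (6.1).

Choose $C$ with $\mu(\Delta\le C)>1-\zeta/2$, and define $\rho$ by $\rho^\zeta=1/4$. Let $\mathcal G$ be the set of $p$ for which $\Delta(p)\le C$ and the supremum in (6.1) is at most $\rho$. Fix $m$ so large that $\mu(\mathcal G)>1-\zeta$ and $\zeta m\ge2\log C$, with $Q=e^m$ an integer.

By the ergodic theorem, almost every $q$ satisfies, for all large $r$,
$$\#\{0\le k\le N:\ a_{-km}q\notin\mathcal G\}\le2\zeta N,\qquad N=\lfloor r/m\rfloor.\tag{6.2}$$

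Fix $q$, a nonzero $v\in V_q$, and $r\ge r_0$. Put
$$p_k(\sigma)=a_{-km}Z_\sigma q,\qquad\xi_k(\sigma)=\psi_m(p_k(\sigma),v)=\log\frac{\|v\|_{p_{k-1}(\sigma)}}{\|v\|_{p_k(\sigma)}}.$$
Notice that $p_k(\sigma')=Z_{(\sigma'-\sigma)Q^{-k}}\,p_k(\sigma)$.

Call $[iQ^k,(i+1)Q^k)$, $i\in\mathbb Z$, a *$k$-interval*. For $1\le k\le N$, let $Y_k$ be the union of the $(k-1)$-intervals which contain some $\sigma$ with
$$p_{k-1}(\sigma),\,p_k(\sigma)\in\mathcal G\qquad\text{and}\qquad\xi_k(\sigma)<(\lambda-2\zeta)m.$$
Since $\Delta\le C$ on $\mathcal G$, we have $\xi_k<(\lambda-\zeta)m$ on all of $Y_k$. A $k$-interval meeting $Y_k$ contains a point with $p_k(\sigma)\in\mathcal G$. By the definition of $\mathcal G$, the set $Y_k$ therefore has relative measure at most $\rho$ in every $k$-interval.

For $l>k$, the set $Y_l$ is a union of $k$-intervals. By induction, any $j$ of the sets $Y_k$ intersect in a set of relative measure at most $\rho^j$ in each $N$-interval. Let $Y$ be the set of points lying in at least $\zeta N$ of the $Y_k$. Its relative measure is at most $2^N\rho^{\zeta N}=2^{-N}$. With $\kappa=(\log2)/(2m)$ and $r$ large, we get
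$$|Y\cap[-e^r,e^r]|\le4e^r2^{-N}\le e^{(1-\kappa)r}.$$

Now let $\sigma\notin Y$ and $Z_\sigma q\in X(r_0)$. By (6.2), at most $5\zeta N$ indices $k$ have $\xi_k(\sigma)<(\lambda-2\zeta)m$. Since $\xi_k\ge-m$ always,
$$\log\frac{\|v\|_{Z_\sigma q}}{|v|_{Z_\sigma q,Nm}}=\sum_{k=1}^N\xi_k(\sigma)\ge(\lambda-12\zeta)Nm.$$
By (2.2), for large $r$ this gives $\|v\|_{Z_\sigma q}\ge e^{(\lambda-\eta)r}|v|_{Z_\sigma q,r}$. This proves (c). $\square$

## 7. Proof of Proposition 6.1

Let $E(q)\subset V_q$ be the space of vectors with negative forward exponent. By (H2), it is Lagrangian for regular $q$. Let
$$L(q)=H^{1,0}(q)\cap(V_q\otimes\mathbb C).$$
Then $\dim L(q)=g-1$ and $H^{1,0}(q)=\mathbb C[\omega]\oplus L(q)$.

**Sketch of the proof.** If the proposition fails, then some nonzero subbundle of $E$ is constant along Rel orbits. The space $E$ is the boundary value of $L$ on a Teichmüller disc, so part of $L$ is constant as well. Irreducibility then makes the whole Hodge structure constant along Rel orbits. This contradicts the Torelli theorem.

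**Lemma 7.1.** *If Proposition 6.1 fails, then there is a nonzero measurable subbundle $D\subset E$ invariant under $(Z_t)$.*

*Proof.* We proceed in three steps.

*Step 1. An invariant subbundle of $E'$.* Define
$$\phi(q,T)=\max_{v\in V_q\setminus\{0\}}\frac{|\{|\sigma|\le T:v\in E'(Z_\sigma q)\}|}{2T},$$
$$F_T(q)=\{v\in V_q:\ v\in E'(Z_\sigma q)\text{ for a.e. }|\sigma|\le T\}.$$
The maximum exists because the measure is upper semicontinuous in $v$. Since $E'(a_tq)=E'(q)$, we have $\phi(q,T)=\phi(a_{-\log T}q,1)$ and $F_T(q)=F_1(a_{-\log T}q)$. So the distributions of $\phi(\cdot,T)$ and $\dim F_T$ do not depend on $T$.

If the proposition fails, then the Lebesgue density theorem and Fubini's theorem show that $\phi(q,T)\to1$ as $T\to0$ on a set of positive measure. Hence $\phi(\cdot,1)=1$, and so $F_1\ne0$, on a set of positive measure.

The spaces $F_T$ decrease in $T$, while their dimensions are identically distributed. So for almost every $q$ they all equal one space $F(q)$. The bundle $F$ is invariant under $(Z_t)$ and $(a_t)$. By ergodicity of $(a_t)$, it has constant positive dimension. By Fubini's theorem $F\subset E'$ almost everywhere, so $F\ne V$.

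*Step 2. $F$ is invariant under $u_s^-$.* Fix $s$. Put $p=Z_\sigma u_s^-q$ and $\tilde p=u_s^-Z_\sigma q$. For small $\sigma$, (2.1) gives $\tilde p=Z_{is\sigma}p$, and therefore
$$a_t\tilde p=Z_{is\sigma e^{-t}}\,a_tp.$$
For almost every $q$ and almost every small $\sigma$, both $p$ and $\tilde p$ are regular, and $a_tp$ returns to a compact set along some sequence $t\to\infty$. Along that sequence the Hodge norms at $a_tp$ and $a_t\tilde p$ are eventually $2$-equivalent. Hence $E'(p)=E'(\tilde p)$.

Also $E'(\tilde p)=E'(Z_\sigma q)$, by (H1) and $a_tu_s^-=u^-_{se^{-2t}}a_t$. Thus $E'(Z_\sigma u_s^-q)=E'(Z_\sigma q)$ for almost every small $\sigma$. Taking $T$ small, we get $F(u_s^-q)=F(q)$.

*Step 3. Passing to $E$.* Let $W\subset V$ be any nonzero subbundle invariant under all $a_t$ and $u_s^-$. Intersect $W$ with the smallest member of the forward Oseledets flag that it meets nontrivially. By (H2) this gives an invariant line field. By (H4) it is the Oseledets line of exponent $-\lambda$.

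Apply this to $F$ and to its symplectic complement $F^\perp$ in $V$. We find that $D=F\cap F^\perp$ is nonzero. It is isotropic, of dimension $k\le g-1$, and invariant under $Z_t$, $a_t$ and $u_s^-$.

The line $\Lambda^kD$ lies in $\Lambda_0^kV$. The smallest exponent of this bundle is $-(\lambda_2+\dots+\lambda_{k+1})$, and its Oseledets space is the wedge of the $k$ slowest lines of $V$. By (H4), $D$ is the sum of these lines. So $D\subset E$. $\square$

**Lemma 7.2.** *Let $D\subset E$ be a $(Z_t)$-invariant subbundle of dimension $k\ge1$. Then for almost every $q$,*
$$\dim\bigcap_{\sigma\in\mathbb R}L(Z_\sigma q)\ge k.$$

*Proof.* Let $p$ be on the Rel orbit of $q$. For $\tau=s+ie^{-2t}$ put $p_\tau=a_tu_sp$. The holomorphic form of $p_\tau$ is proportional to $\operatorname{Re}\omega+\tau\operatorname{Im}\omega$. So the surfaces $p_\tau$ form a holomorphic family over the upper half-plane, and $L(p_\tau)$ is a holomorphically varying subspace of the fixed space $V_q\otimes\mathbb C$.

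The Hermitian form $i\langle\varphi,\bar\varphi\rangle$ is positive on $L(p_\tau)$. Hence $L(p_\tau)$ is the graph of a linear map
$$B_p(\tau):L(q)\to\overline{L(q)}$$
of norm less than one. In particular, $B_p$ is a bounded holomorphic function.

Suppose $u_sp$ is regular, and let $v\in E(u_sp)$ and $\varphi\in L(p_\tau)$. The squared Hodge norm of $\varphi$ at $p_\tau$ is $i\langle\varphi,\bar\varphi\rangle$. It is therefore bounded when $\varphi$ ranges in a fixed bounded set. Since $\|v\|_{p_\tau}\to0$ as $t\to\infty$, we get $\langle\varphi,v\rangle\to0$ uniformly for such $\varphi$. As $E(u_sp)$ is Lagrangian, it follows that $B_p(\tau)$ converges as $t\to\infty$, and that the graph of the limit is $E(u_sp)\otimes\mathbb C$.

The flows $u_s$ and $Z_\sigma$ commute and preserve $\mu$. By Fubini's theorem, almost every $q$ has the following property: for almost every $s$ and all rational $\sigma$, the point $u_sZ_\sigma q$ is regular and $D(u_sq)\subset E(u_sZ_\sigma q)$.

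Take rational $\sigma_1,\dots,\sigma_l$ and consider
$$\big(B_{Z_{\sigma_j}q}(\tau)-B_q(\tau)\big)_{j=1}^l:\ L(q)\to\overline{L(q)}^{\,l}.$$
Almost every boundary value of this map has a kernel of dimension at least $k$. So its minors of order $g-k$ are bounded holomorphic functions with zero boundary values, and they vanish identically.

At $\tau=i$ this says that $L(q)\cap\bigcap_jL(Z_{\sigma_j}q)$ has dimension at least $k$. The intersection over all rational $\sigma$ is attained by finitely many of them. By continuity, it equals the intersection over all real $\sigma$. $\square$

*Proof of Proposition 6.1.* Suppose the proposition fails. By Lemmas 7.1 and 7.2, for almost every $q$ there is a nonzero class $\varphi$ lying in $L(Z_\sigma q)$ for all real $\sigma$. The family $Z_zq$ is holomorphic in $z$, and $\Omega_q$ is connected. So $\varphi\in L(Z_zq)$ for all $z\in\Omega_q$. In particular,
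$$\|\operatorname{Re}\varphi\|^2_{Z_zq}=\langle\operatorname{Re}\varphi,\operatorname{Im}\varphi\rangle>0$$
does not depend on $z$. Hence the measurable subbundle
$$W(q)=\Big\{v\in V_q:\ \sup_{z\in\Omega_q}\|v\|_{Z_zq}<\infty\Big\}$$
is nonzero. It is $\mathrm{SL}(2,\mathbb R)$-invariant by (2.1) and (H1). By (H3), $W=V$.

The Hodge norm is self-dual, so upper bounds for all vectors imply lower bounds. Thus for almost every $q$ there is a least constant $C(q)<\infty$ such that $\|\cdot\|_q$ and $\|\cdot\|_{Z_\sigma q}$ are $C(q)$-equivalent for all real $\sigma$. By recurrence, $C(a_tq)$ is bounded along some sequence $t\to\infty$. Since $a_tZ_\sigma q=Z_{e^t\sigma}a_tq$, we get $E(Z_\sigma q)=E(q)$ whenever both points are regular.

So Lemma 7.2 applies with $D=E$. It shows that $H^{1,0}(Z_\sigma q)$ does not depend on $\sigma$. By the Torelli theorem, the Riemann surfaces underlying the $Z_\sigma q$ are all isomorphic.

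A Riemann surface has countably many markings, and a holomorphic form is determined by its cohomology class. So the Rel orbit of $q$ contains only countably many translation surfaces. Each of them has countably many relative periods. But some relative period of $Z_\sigma q$ is a nonconstant affine function of $\sigma$, because $Z\ne0$. This contradiction finishes the proof. $\square$

## 8. Appendix

### 8.1. The space of frames

Let $G=\mathrm{Sp}(2g,\mathbb R)$. Let $\pi_0$ be the projection onto the first symplectic coordinate plane, and let $G_0\cong\mathrm{Sp}(2g-2,\mathbb R)$ be the subgroup fixing this plane pointwise. We write $\operatorname{vol}$ for Haar measure on $G$ and on $\Gamma\backslash G$. Put $O=\{k\in G_0:\|k\|\le2\}$ and
$$\mathcal B(T,\rho)=\{f\in G:\ \|f\|\le T,\ \|f\pi_0-\pi_0f\|\le\rho\}.$$
Recall that $\|f^{-1}\|=\|f\|$ in $G$. In Sections 8.1–8.3, the letters $c,C$ denote positive constants depending only on $g$.

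Choose $f_p\in G$, measurably and $\Gamma$-equivariantly in $p$, sending the standard basis to a Hodge orthonormal symplectic basis beginning with $x_p,y_p$. Let $d_r\in G$ act as $\operatorname{diag}(e^r,e^{-r})$ on the first plane and trivially on its complement. Put
$$f_{q,r}=f_{a_{-r}q}\,d_r.$$
This matrix carries the Euclidean norm to $|\cdot|_{q,r}$ and conjugates $\pi_0$ to $\pi_q$.

We claim that for compact $K\subset\mathcal H$ and Borel $Y\subset\Gamma\backslash G$,
$$\mu\{q:\ a_{-r}q\in K,\ \Gamma f_{q,r}\in Y\}\le C_K\operatorname{vol}(YO).\tag{8.1}$$

Since $d_r$ commutes with $O$ and preserves $\operatorname{vol}$, it is enough to take $r=0$. Cover $K$ by finitely many relatively compact marked period charts. The measure $\mu$ is the cone measure of Lebesgue measure on relative cohomology, and area depends only on absolute periods. So on each chart, the map $p\mapsto(x_p,y_p)\in G/G_0$ sends $\mu$ to a measure bounded by a multiple of the $G$-invariant measure.

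On such a chart, all the sets $f_pO$ lie in one compact set $\mathcal C\subset G$. Let $\tilde Y$ be the intersection of $\mathcal C$ with the preimage of $YO$. Its volume is at most a constant times $\operatorname{vol}(YO)$. If $\Gamma f_p\in Y$, then $\tilde Y\cap f_pG_0$ contains $f_pO$, which has a fixed positive measure in this coset. Integrating over $G/G_0$ gives (8.1).

### 8.2. Proof of Lemma 2.3

The centralizer of $\pi_0$ is $\mathrm{SL}(2,\mathbb R)\times G_0$, of codimension $4g-4$. So the conjugacy class of $\pi_0$ is an embedded submanifold of dimension $4g-4$.

If $f\in\mathcal B(T,\rho)$, then $\|f\pi_0f^{-1}-\pi_0\|\le T\rho$. When $T\rho$ is small, we can therefore write $f=kl$. Here $k$ lies within $CT\rho$ of $I$ in a fixed transversal to the centralizer, and $l$ lies in the centralizer, with $\|l\|\le2T$. Norm balls in the centralizer have polynomial volume growth. Hence
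$$\operatorname{vol}\mathcal B(T,\rho)\le CT^C\rho^{4g-4}.$$

If $(q,q')$ is $(r,\theta)$-linked, then $f_{q,r}^{-1}f_{q',r}\in\mathcal B(e^{\theta r},e^{(\theta-\lambda)r})$. Since $\mathcal B(T,\rho)O\subset\mathcal B(2T,2\rho)$, the lemma follows from (8.1). $\square$

### 8.3. Proof of Lemma 2.2(d)

Let $Y(T,\rho)$ be the set of $\Gamma f$ such that $f^{-1}\delta f\in\mathcal B(T,\rho)$ for some $\delta\in\Gamma\setminus\{\pm I\}$. We claim that for $S,T\ge1$,
$$\operatorname{vol}Y(T,\rho)\le CS^{-c}+C(ST)^C\rho^c.\tag{8.2}$$

By reduction theory, the points with no representative of norm at most $S$ have measure at most $CS^{-c}$. If $\|f\|\le S$, then $\|\delta\|\le S^2T$. So at most $C(ST)^C$ elements $\delta$ are relevant. Fix one of them.

Cover $\{\|f\|\le S\}$ by $CS^C$ sets $f_0U$, where $\|f_0\|\le S$ and $U$ is a fixed small coordinate ball around $I$. Put $\delta'=f_0^{-1}\delta f_0$. If $f=f_0k$ and $f^{-1}\delta f\in\mathcal B(T,\rho)$, then $\|\Phi_{\delta'}(k)\|\le C\rho$, where
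$$\Phi_{\delta'}(k)=\delta'\,k\pi_0k^{-1}-k\pi_0k^{-1}\,\delta'.$$

The analytic function $\Phi_{\delta'}$ depends linearly on $\delta'$. It vanishes identically only if $\delta'$ preserves every symplectic plane, and for $g\ge2$ this means that $\delta'$ is scalar. Since $\delta$ is a non-scalar integer matrix, $\delta'$ is at distance at least $1/(2S^2)$ from the scalars. Hence $\sup_U\|\Phi_{\delta'}\|\ge cS^{-2}$.

For functions $\Phi$ in a fixed finite-dimensional space of real analytic functions, and for $U$ small enough,
$$\operatorname{vol}\{k\in U:\ |\Phi(k)|\le t\sup\nolimits_U|\Phi|\}\le Ct^c\qquad(t>0)$$
by [KM, Proposition 3.4]. Apply this to the largest entry of $\Phi_{\delta'}$. The relevant $k$ then have measure at most $C(S^2\rho)^c$. Summing over $f_0$ and $\delta$ proves (8.2).

Take $T=4e^{2br}$, $\rho=4e^{-\lambda r/3}$ and $S=e^{br}$. If $b>0$ is small enough in terms of $g$ and $\lambda$, the right side of (8.2) decays exponentially in $r$. Fix a compact $K$ of positive measure, and note that $Y(T/4,\rho/4)O\subset Y(T,\rho)$. By (8.1) and the Borel–Cantelli lemma, for almost every $q$ and all large integers $r'$ with $a_{-r'}q\in K$,
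$$\Gamma f_{q,r'}\notin Y\big(e^{2br'},e^{-\lambda r'/3}\big).\tag{8.3}$$

Let $\epsilon=\min(b/2,\lambda/20)$. By the ergodic theorem, for almost every $q$ and all large $r$, there is such an integer $r'\in[r,(1+\epsilon)r]$. By (2.2), passing from scale $r$ to scale $r'$ multiplies operator norms by at most $e^{2\epsilon r}$. So an element $\delta\ne\pm I$ as in (d) would contradict (8.3). $\square$

### 8.4. The upper bound in Theorem 1.2

Let $d=\dim_{\mathbb R}\mathcal H=4g+2n-3$. We use the Finsler metric of [AGY, Section 2.2], for which $a_r$ is $e^{2|r|}$-Lipschitz.

Fix a finite partition $\mathcal P$ and $\epsilon>0$. Choose a compact set $X_0$ with $\mu(X_0)>1-\epsilon^2/16$, and $\rho>0$, such that points of $X_0$ at distance less than $\rho$ lie in the same atom. Call $q$ *typical* if $Z_\sigma q\notin X_0$ for a set of $\sigma\in[0,R]$ of measure at most $\epsilon R/4$. The typical points have measure at least $1-\epsilon/4$.

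Choose a compact set $K$, with $\mu(K)>1-\epsilon/4$, on which the flow is defined. The maps $Z_\sigma$, $0\le\sigma\le1$, are uniformly Lipschitz on nearby pairs of points of $K$, say with constant $C_1$. Cover $K$ by $O(R^{2d})$ sets of diameter less than $\rho/(C_1R^2)$.

Let $r=\log R$, and suppose that $a_{-r}q$ and $a_{-r}q'$ lie in $K$ and in the same set of the cover. Since $Z_\sigma=a_rZ_{\sigma/R}a_{-r}$, the points $Z_\sigma q$ and $Z_\sigma q'$ stay within distance $\rho$ for $0\le\sigma\le R$. If $q$ and $q'$ are typical, a restriction of the identity map is an $(\epsilon,\mathcal P)$-matching between them. Hence $K_R(\epsilon,\mathcal P)=O(R^{2d})$, and $e((Z_t),\mu)\le2d=8g+4n-6$. $\square$

## References

[AGY] A. Avila, S. Gouëzel, J.-C. Yoccoz, *Exponential mixing for the Teichmüller flow*, Publ. Math. IHÉS 104 (2006).

[AV] A. Avila, M. Viana, *Simplicity of Lyapunov spectra: proof of the Zorich–Kontsevich conjecture*, Acta Math. 198 (2007).

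[B] M. Bainbridge, *Euler characteristics of Teichmüller curves in genus two*, Geom. Topol. 11 (2007).

[BEW] C. Bonatti, A. Eskin, A. Wilkinson, *Projective cocycles over $SL(2,\mathbb R)$ actions: measures invariant under the upper triangular group*, Astérisque 415 (2020); arXiv:1709.02521.

[CDF] G. Calsamiglia, B. Deroin, S. Francaviglia, *A transfer principle: from periods to isoperiodic foliations*, Geom. Funct. Anal. 33 (2023).

[CW] J. Chaika, B. Weiss, *On the ergodic theory of the real Rel foliation*, Forum Math. Pi 12 (2024); arXiv:2301.02483.

[EFW] A. Eskin, S. Filip, A. Wright, *The algebraic hull of the Kontsevich–Zorich cocycle*, Ann. of Math. 188 (2018).

[EKZ] A. Eskin, M. Kontsevich, A. Zorich, *Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichmüller geodesic flow*, Publ. Math. IHÉS 120 (2014).

[Fe] J. Feldman, *New K-automorphisms and a problem of Kakutani*, Israel J. Math. 24 (1976).

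[Fi] S. Filip, *Zero Lyapunov exponents and monodromy of the Kontsevich–Zorich cocycle*, Duke Math. J. 166 (2017).

[Fo] G. Forni, *Deviation of ergodic averages for area-preserving flows on surfaces of higher genus*, Ann. of Math. 155 (2002).

[K] A. Katok, *Monotone equivalence in ergodic theory*, Math. USSR-Izv. 11 (1977).

[KM] D. Kleinbock, G. Margulis, *Flows on homogeneous spaces and Diophantine approximation on manifolds*, Ann. of Math. 148 (1998).

[KVW] A. Kanigowski, K. Vinhage, D. Wei, *Kakutani equivalence of unipotent flows*, Duke Math. J. 170 (2021).

[KW] A. Kanigowski, D. Wei, *Product of two Kochergin flows with different exponents is not standard*, Studia Math. 244 (2019).

[LW] E. Lindenstrauss, D. Wei, *Time change rigidity for unipotent flows*, arXiv:2502.08081.

[M] C. McMullen, *Moduli spaces of isoperiodic forms on Riemann surfaces*, Duke Math. J. 163 (2014).

[ORW] D. Ornstein, D. Rudolph, B. Weiss, *Equivalence of measure preserving transformations*, Mem. Amer. Math. Soc. 262 (1982).

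[R1] M. Ratner, *Horocycle flows are loosely Bernoulli*, Israel J. Math. 31 (1978).

[R2] M. Ratner, *The Cartesian square of the horocycle flow is not loosely Bernoulli*, Israel J. Math. 34 (1979).

[R3] M. Ratner, *Some invariants of Kakutani equivalence*, Israel J. Math. 38 (1981).

[W] K. Winsor, *Dense real Rel flow orbits and absolute period leaves*, arXiv:2207.04628.
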